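\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\DM}{\mathcal{DM}}\newcommand{\D}{\mathcal D}\newcommand{\X}{\mathcal X}
\newcommand{\un}{\mathbf 1}\newcommand{\pH}{{}^p\!H}\newcommand{\BM}{\mathrm{BM}}
\newcommand{\ab}{\mathrm{ab}}\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Spec}{Spec}

\title[Integral motivic t-structures over finite fields]{Integral motives over finite fields: motivic t-structures in arbitrary dimension}
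\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a finite field, we construct the perverse motivic t-structure with integral coefficients for every family of proper morphisms with smooth sources whose fiber products are of abelian type. On products of curves, we obtain a six functors formalism which carries both the ordinary and the perverse motivic t-structures.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The category of constructible étale motives over a scheme should carry two t-structures, ordinary and perverse, for which the $\ell$-adic realizations are t-exact. Bondarko \cite{Bon} reduced the rational form of this conjecture to the case of fields, where it is open.

Unconditional results concern small subcategories. One may bound the relative dimension of the generators. The ordinary t-structure is then known for $0$-motives and $1$-motives, by work of Pepin Lehalleur \cite{PL} and others with rational coefficients, and of Ruimy \cite{Rui1,Rui2} with integral coefficients. These categories are not stable under the six functors. One may instead restrict to Tate motives, as Levine \cite{Lev} and Soergel and Wendt \cite{SW} do. This excludes all curves of positive genus.

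In this paper we work over a finite field $k$, and we impose neither restriction. Call a motive over $k$ \emph{of abelian type} if it lies in the thick subcategory generated by the Tate twists of the motives of products of curves. We study the following categories.

\begin{itemize}
\item Let $\X$ be a family of proper $S$-schemes which are smooth over $k$. We call it \emph{admissible} if the motive with compact support of $X\times_SY$ is of abelian type for all $X,Y$ in $\X$. The category $\DM^\X(S,\Q)$ is generated by the twists of the motives $h_S(X)$ for $X$ in $\X$.
\item A \emph{special variety} is a locally closed subset of a product of curves which is defined by conditions involving two coordinates at a time (Definition \ref{def special}). Configuration spaces of arbitrary curves are examples. The category $\DM^\spe(S,\Q)$ of \emph{special motives} is generated by the twists of the motives with compact support of special varieties over $S$.
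\end{itemize}

In both cases, the integral category consists of the constructible étale motives whose rationalization lies in the rational category.

\subsection*{The perverse motivic t-structure}

\begin{theorem*}(Theorems \ref{perverse Q} and \ref{perverse Z}) Let $S$ be any variety over $k$ and let $\X$ be an admissible family over $S$.
\begin{enumerate}
\item The category $\DM^\X(S,\Z)$ has a unique t-structure for which all the realizations
$$\rho_\ell\colon \DM^\X(S,\Z)\to \D^b_c(S,\Z_\ell)$$
are perverse t-exact. It is bounded, and the family $(\rho_\ell)$ is conservative.
\item For $M,N$ in the heart, the map $\Hom(M,N)\otimes\Z_\ell\to\Hom(\rho_\ell M,\rho_\ell N)$ is bijective.
\item With rational coefficients, the heart is of finite length, and for $X$ in $\X$ the motive $h_S(X)$ is a direct sum of shifts of simple objects.
\end{enumerate}
\end{theorem*}

The hypothesis concerns total spaces only, and nothing is assumed about the fibers. For instance, it holds for the universal family of hypersurfaces of given degree in a projective space or in an abelian variety (Example \ref{hypersurfaces}).

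Assertion (3) is a case of the motivic decomposition theorem, which Corti and Hanamura \cite{CH} deduced from the conjectures of Grothendieck and Murre. The idea of controlling a category of motives through fiber products appears, for Tate motives, in the motivic Springer theory of Eberhardt and Stroppel \cite{ES}.

\subsection*{Special motives}

\begin{theorem*}(Proposition \ref{six functors} and Theorem \ref{special Z}) Let $S$ run through the special varieties over $k$.
\begin{enumerate}
\item The categories $\DM^\spe(S,\Z)$ are stable under the six functors and under duality.
\item They carry bounded ordinary and perverse t-structures for which all the $\rho_\ell$ are t-exact.
\item For $M$ in $\DM^\spe(S,\Z)$, the rank of $H^i(S_{\bar k},\rho_\ell M)$ does not depend on $\ell$, and this group is torsion-free for almost all $\ell$.
\end{enumerate}
\end{theorem*}

Over a smooth curve, constructible Artin motives are special, and the ordinary t-structure extends that of \cite{Rui1}. Over a point, the heart should be compared with the integral motives of Milne and Ramachandran \cite{MR}.

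\subsection*{Integral coefficients}

As in \cite{Rui1}, we assemble the integral t-structure from a rational part and a torsion part. For Artin motives the two parts can be compared by hand. In arbitrary dimension, one has to show that a rational truncation is an integral truncation at all but finitely many primes at once. We deduce this from the following statement (Proposition \ref{torsion-free}): if $f$ is proper with smooth source, then the perverse cohomology sheaves of $f_*\Z_\ell$ are torsion-free for almost all $\ell$.

Over a point this is a theorem of Gabber \cite{Gab}. Cadoret and Zheng have announced results of this kind by means of ultraproduct coefficients. We give a direct reduction to Gabber's theorem.

\subsection*{Scope of the results}

The arithmetic input is the Tate conjecture for abelian varieties over finite fields. Milne \cite{Mil1} deduced it from the Hodge conjecture for CM abelian varieties, which is proved in the recent preprint \cite{OAI}; see \cite{Mil2} for a report. We use it only in Proposition \ref{base}, together with a theorem of Kahn \cite{Kah}.

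We do not prove the existence of the motivic t-structure in general. It remains open even for $2$-motives over a finite field. Our two theorems also have different limits. The first allows large monodromy, but its categories are not stable under tensor products. The second gives all six functors, but its generators are generically isotrivial.

\section*{Notations and conventions}

We fix a finite field $k$ of characteristic $p$ and an algebraic closure $\bar k$, and we denote by $F$ the geometric Frobenius. The letter $\ell$ denotes a prime different from $p$. ``Almost all'' means all but finitely many. A \emph{variety} is a separated $k$-scheme of finite type.

Categories are stable $\infty$-categories, $\Map$ is the mapping spectrum and $\Hom=\pi_0\Map$. For t-structures we follow the cohomological convention of \cite{BBD}, and we write $M\leqslant0$ for $M\in\D^{\leqslant0}$.

For $R=\Z$ or $\Q$, we write $\DM(S,R)$ for the category of \emph{constructible} étale motives of \cite{CD}. For $f\colon X\to S$ we put $h_S(X)=f_*\un_X$ and $M_S^\BM(X)=f_!\un_X$. We drop the index when $S=\Spec k$. The rationalization of $M$ is denoted by $M_\Q$.

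The functor $\rho_\ell$ is the $\ell$-adic realization, with values in $\D^b_c(S,\Z_\ell)$ or $\D^b_c(S,\Q_\ell)$ according to $R$. Its pullback to $S_{\bar k}$ is denoted by $\bar\rho_\ell$. For a motive $M$ over $k$, we put $H^i_\ell(M)=H^i(\bar\rho_\ell M)$.

The perverse t-structure on $\D^b_c(S,\Z_\ell)$ is the one denoted by $p$ in \cite[3.3, 4.0]{BBD}. Over a geometric point it is the ordinary one.

\section{Preliminaries}

\subsection{Categorical Preliminaries}

Both lemmas below are standard.

\begin{lemma}\label{simple} Let $\mathcal S$ be a class of non-zero objects of a stable category. Assume that for $L,L'$ in $\mathcal S$, we have $\Hom(L,L'[i])=0$ for $i<0$, and that every map $L\to L'$ is zero or invertible.

Then the thick subcategory generated by $\mathcal S$ has a bounded t-structure. Its heart is of finite length, and its simple objects are those of $\mathcal S$.
\end{lemma}
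\begin{proof} Let $\mathcal C$ be the stable subcategory of iterated extensions of shifts of objects of $\mathcal S$. Let $\mathcal C^{\leqslant0}$ (resp. $\mathcal C^{\geqslant0}$) consist of the iterated extensions of the $L[i]$ with $i\geqslant0$ (resp. $i\leqslant0$). The orthogonality axiom holds by assumption.

Take an object with a filtration whose graded pieces are $L_1[i_1],\dots,L_r[i_r]$, from bottom to top. If $i_a<i_{a+1}$, the connecting map $L_{a+1}[i_{a+1}]\to L_a[i_a+1]$ is zero or invertible. In the first case we exchange the two pieces, and in the second we delete them. After finitely many steps we have $i_1\geqslant\dots\geqslant i_r$.

This provides the truncation triangles and shows that the heart consists of the iterated extensions of objects of $\mathcal S$. A non-zero subobject of $L$ contains some $L'$, and $L'\to L$ is then invertible. Hence $L$ is simple. Finally, a category with a bounded t-structure is idempotent complete \cite{LC}, so $\mathcal C$ is thick.
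\end{proof}

\begin{lemma}\label{fixed algebra} Let $B$ be a finite-dimensional semisimple algebra over a field of characteristic zero. Let $F$ be an algebra automorphism of $B$ which is semisimple as a linear map. Then the algebra $B^F$ is semisimple.
\end{lemma}
\begin{proof} The form $(a,b)\mapsto\Tr(ab\mid B)$ is non-degenerate and $F$-invariant. The decomposition $B=B^F\oplus(F-1)B$ is orthogonal, so the form is non-degenerate on $B^F$. The radical of $B^F$ is a nilpotent ideal, so it is orthogonal to $B^F$ and vanishes.
\end{proof}

\subsection{Étale Motives and their Realizations}\label{facts}

We use the following facts from \cite[\S\S5--7 and A.3]{CD}. See also \cite{Rui1} for (b).

\begin{enumerate}
\item[(a)] The categories $\DM(S,R)$ are $\Z[1/p]$-linear and idempotent complete. They are invariant under universal homeomorphisms. They have the six functors and duality, and these commute with rationalization and with $\rho_\ell$. Over a field, every object of $\DM(-,\Q)$ is dualizable and $\End(\un)=\Q$.
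\item[(b)] The functor $\rho_\ell$ identifies the motives killed by a power of $\ell$ with the torsion objects of $\D^b_c(S,\Z_\ell)$. If $T$ is such a motive, then $\rho_\ell$ is an equivalence on $\Map(M,T)$ and on $\Map(T,M)$ for all $M$, and $\rho_{\ell'}T=0$ for $\ell'\neq\ell$.
\item[(c)] We have $\Hom(M_\Q,N_\Q)=\Hom(M,N)\otimes\Q$. Every object of $\DM(S,\Q)$ is a retract of some $M_\Q$.
\end{enumerate}

Fact (b) follows from the rigidity theorem, since $\rho_\ell$ is $\ell$-completion. It includes the statement that a constructible torsion sheaf is a constructible motive. This holds because varieties over $k$ have finite étale cohomological dimension. Constructible motives are then the compact ones, and locally constant finite sheaves are dualizable, hence compact.

By (c), a motive with $M_\Q=0$ is killed by a positive integer. It follows that an isomorphism $M_\Q\simeq N_\Q$ yields $\rho_\ell M\simeq\rho_\ell N$ for almost all $\ell$. The same holds for retracts.

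\begin{lemma}\label{lattice} Every object of $\DM(S,\Q)$ is of the form $M_\Q$.
\end{lemma}
\begin{proof} Let $\mathcal T$ be the kernel of rationalization. By (c), the category $\DM(S,\Q)$ is the idempotent completion of $\DM(S,\Z)/\mathcal T$. By (b), the category $\mathcal T$ has a bounded t-structure, so $K_{-1}(\mathcal T)=0$ by \cite{AGH}. Hence rationalization is surjective on $K_0$. A dense subcategory whose $K_0$ surjects onto that of the ambient category is the whole category \cite{Tho}.
\end{proof}

\subsection{Motives of Abelian Type}

\begin{definition} A \emph{product of curves} is a product, taken over a finite extension $k'$ of $k$, of finitely many smooth projective curves over $k'$. The empty product $\Spec k'$ is allowed.

We let $\DM^\ab(k)$ be the thick subcategory of $\DM(k,\Q)$ generated by the $h(Y)(n)$, where $Y$ is a product of curves and $n\in\Z$.
\end{definition}

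This category is stable under tensor products and duals, and it contains the motives of abelian varieties.

\begin{proposition}\label{base} Let $M$ be an object of $\DM^\ab(k)$.
\begin{enumerate}
\item The motive $M$ is a retract of a finite sum of motives $h(Y)(n)[m]$, where the $Y$ are products of curves.
\item The action of $F$ on $H^i_\ell(M)$ is semisimple, and the map
$$\Hom(\un,M[i])\otimes\Q_\ell\to H^i_\ell(M)^F$$
is bijective.
\item The dimension of $H^i_\ell(M)$ does not depend on $\ell$.
\end{enumerate}
\end{proposition}
\begin{proof} The full Tate conjecture for a smooth projective variety over $\mathbb F_q$ says that the order of the pole of its zeta function at $q^{-n}$ is the rank of its group of cycles of codimension $n$ modulo numerical equivalence. It holds for abelian varieties by \cite{Mil1,OAI}; see \cite[Theorem 3.1]{Mil2}. It therefore holds for a product of curves $Y$, whose Chow motive is a sum of twists of summands of motives of abelian varieties.

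By \cite[Theorem 2.9]{Tat}, numerical classes on $Y$ then form a $\Q$-structure on $H^{2n}_\ell(h(Y)(n))^F$. Kahn \cite{Kah} proved that if a variety of abelian type satisfies the Tate conjecture, then rational and numerical equivalence agree on it with rational coefficients, and its higher K-groups are torsion. Frobenius acts semisimply on the cohomology of $Y$, by the case of curves. Together with the Weil conjectures, this proves (2) for $M=h(Y)(n)$, both sides being zero for $i\neq2n$.

The retracts of finite sums of the $h(Y)(n)[2n]$ therefore form a semisimple abelian category \cite{Jan}, and they have no maps of non-zero degree between them. Finite sums of their shifts thus form a thick subcategory. This proves (1), and (2) follows.

The Künneth projectors of $Y$ are algebraic. By (1), the dimension in (3) is thus up to sign the trace of an endomorphism of a motive. This trace is a rational number independent of $\ell$.
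\end{proof}

\section{The Perverse Motivic t-structure with Rational Coefficients}

\subsection{Admissible Families}

\begin{definition} Let $S$ be a variety. A family $\X$ of proper $S$-schemes is \emph{admissible} if its members are smooth over $k$, and if $M^\BM(X\times_SY)$ lies in $\DM^\ab(k)$ for all $X,Y$ in $\X$.

We let $\DM^\X(S,\Q)$ be the thick subcategory of $\DM(S,\Q)$ generated by the $h_S(X)(n)$, for $X\in\X$ and $n\in\Z$. We let $\DM^\X(S,\Z)$ be its preimage in $\DM(S,\Z)$.
\end{definition}

Replacing the members of $\X$ by their connected components changes nothing, so we assume them to be connected.

\begin{example}\label{hypersurfaces} Let $W$ be a smooth projective variety with $h(W)\in\DM^\ab(k)$, and let $\mathcal E$ be a direct sum of very ample line bundles on $W$. Let $S$ be the affine space of sections of $\mathcal E$, and let $X\subset S\times W$ be the universal zero locus.

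Then $X$ is a vector bundle over $W$. The scheme $X\times_SX$ is a vector bundle over the diagonal of $W\times W$, and also over its complement. By localization, the family $\{S,X\}$ is admissible. All complete intersections of the given type in $W$ occur as fibers of $X\to S$.
\end{example}

In the rest of this section, $\X$ is an admissible family over $S$.

\begin{proposition}\label{Hom} Let $M,N$ be objects of $\DM^\X(S,\Q)$. Then $F$ acts semisimply on $\Hom(\bar\rho_\ell M,\bar\rho_\ell N)$, and
$$\Hom(M,N)\otimes\Q_\ell\xrightarrow{\ \sim\ }\Hom(\bar\rho_\ell M,\bar\rho_\ell N)^F.$$
In particular $\Hom(M,N)$ is finite-dimensional, and $\rho_\ell$ is conservative on $\DM^\X(S,\Q)$.
\end{proposition}
\begin{proof} Let $\pi\colon S\to\Spec k$ be the structure map and put $\mathbf H(M,N)=\pi_*\underline{\Hom}(M,N)$. We have
$$\Hom(M,N)=\Hom(\un,\mathbf H(M,N)),\qquad \Hom(\bar\rho_\ell M,\bar\rho_\ell N)=H^0_\ell(\mathbf H(M,N)).$$
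By Proposition \ref{base}, it is enough to show that $\mathbf H(M,N)$ is of abelian type, and we may check this on generators. For $X,Y$ in $\X$ and $d=\dim Y$, base change and the smoothness of $Y$ give
$$\mathbf H(h_S(X),h_S(Y))\simeq M^\BM(X\times_SY)^\vee(-d)[-2d].$$
This motive is of abelian type by assumption. For conservativity, take $N=M$.
\end{proof}

\subsection{Indecomposable Summands}

\begin{lemma}\label{radical} Let $P$ be a retract of a finite sum of motives $h_S(X)(n)[m]$ with $X\in\X$. The map
$$\End(P)\otimes\Q_\ell\to\prod_i\End(\pH^i\rho_\ell P)$$
is surjective, its kernel is nilpotent and its target is semisimple.
\end{lemma}
\begin{proof} By the decomposition theorem \cite[5.3.8, 5.4.5]{BBD}, the complex $\bar\rho_\ell P$ is a direct sum of shifts of simple perverse sheaves. Hence the map
$$\End(\bar\rho_\ell P)\to\prod_i\End(\pH^i\bar\rho_\ell P)$$
has the three required properties. It is $F$-equivariant, and $F$ is semisimple on the source. Taking $F$-invariants therefore preserves the three properties, by Lemma \ref{fixed algebra} for the last one. The invariants are identified by Proposition \ref{Hom} and \cite[5.1.2]{BBD}.
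\end{proof}

The lemma produces the projectors onto the perverse degrees with coefficients in $\Q_\ell$. We now show that they can be taken rational and independent of $\ell$.

\begin{proposition}\label{one degree} Let $X\in\X$ and let $L$ be an indecomposable summand of $h_S(X)$. There is an integer $i$ such that $\rho_\ell L[i]$ is perverse for every $\ell$.
\end{proposition}
\begin{proof} The algebra $\End(L)$ is finite-dimensional and has no non-trivial idempotent. Its quotient $D$ by its radical is thus a division algebra. Let $E$ be the center of $D$, which is a number field. By Lemma \ref{radical},
$$D\otimes\Q_\ell=\prod_i\End(\pH^i\rho_\ell L).$$

The simple factors of $D\otimes\overline\Q_\ell$ are indexed by the embeddings $\iota\colon E\to\overline\Q_\ell$. Each of them acts in a single perverse degree $i(\iota)$. Let $K_\iota$ be the summand of $\pH^{i(\iota)}\rho_\ell L\otimes\overline\Q_\ell$ on which $E$ acts through $\iota$. It is a non-zero perverse sheaf. It is pure of weight $i(\iota)$, because $\rho_\ell h_S(X)$ is pure of weight $0$ by \cite{Del}; see \cite[5.4.1]{BBD}. We have to show that $i(\iota)$ depends neither on $\iota$ nor on $\ell$.

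\textbf{The $K_\iota$ form a compatible system.} Let $k'/k$ be finite and let $x\in S(k')$. An element $a$ of $\End(L)$, extended by zero on a complement of $L$, induces an endomorphism of $x^*h_S(X)=h_{k'}(X_x)$. Compose it with the endomorphism induced by the Frobenius morphism of the $k'$-scheme $X_x$. Let $t(a,x)\in\Q$ be the trace of the composite in $\DM(k',\Q)$.

Since $\rho_\ell$ is monoidal, $t(a,x)$ is the alternating trace of $aF_x$ on the stalk of $\rho_\ell L$ at $x$. It depends only on the action of $a$ on perverse cohomology, hence only on the image of $a$ in $D$. There is therefore a unique $\tau(x)\in E$ such that
$$t(a,x)=\Tr_{E/\Q}(a\,\tau(x))\qquad\text{for all }a\in E.$$
We also have $t(a,x)=\sum_\iota\iota(a)(-1)^{i(\iota)}t_{K_\iota}(x)$, where $t_K$ is the trace function of $K$. By linear independence of the embeddings,
\begin{equation}\label{compatible}
\iota(\tau(x))=(-1)^{i(\iota)}t_{K_\iota}(x)\qquad\text{for all }\ell\text{ and }\iota.
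\end{equation}

\textbf{Comparison of weights.} A perverse sheaf is a shift of a non-zero local system near each generic point of its support. The support of $K_\iota$ is thus the closure of the set of points, over all finite extensions, where its trace function is non-zero. By \eqref{compatible}, it does not depend on $(\ell,\iota)$. Let $Z$ be one of its irreducible components.

Take two pairs $(\ell,\iota)$ and $(\ell',\iota')$. Choose a point $x\in Z(k')$ near which both $K_\iota[-\dim Z]$ and $K_{\iota'}[-\dim Z]$ are local systems on $Z$. Let $x_m$ be the induced point over the extension of degree $m$ of $k'$.

By \eqref{compatible}, the series $\sum_{m\geqslant1}\tau(x_m)T^m$ is a non-zero rational function over $E$. The poles of its image under $\iota$ are the inverses of the eigenvalues of $F_x$ on the stalk of $K_\iota$. These eigenvalues are Weil numbers of weight $i(\iota)-\dim Z$. The same holds for $\iota'$. Conjugate Weil numbers have the same weight, so $i(\iota)=i(\iota')$.
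\end{proof}

\begin{theorem}\label{perverse Q} The category $\DM^\X(S,\Q)$ has a bounded t-structure for which every $\rho_\ell$ is perverse t-exact. Its heart is of finite length. Every simple object is a retract of some $h_S(X)(n)[m]$ with $X\in\X$, and each such motive is a direct sum of shifts of simple objects.
\end{theorem}
\begin{proof} Let $\mathcal S$ be the class of the motives $L(n)[i]$, where $L$ and $i$ are as in Proposition \ref{one degree} and $n\in\Z$. Since endomorphism algebras are finite-dimensional, each $h_S(X)$ is a finite sum of indecomposable objects. Thus $\mathcal S$ generates $\DM^\X(S,\Q)$.

Let $L,L'$ be in $\mathcal S$. Their realizations are perverse, so $\Hom(L,L'[j])=0$ for $j<0$ by Proposition \ref{Hom}. For the same reason, the map of Lemma \ref{radical} is injective for $P=L\oplus L'$. Hence $\End(L\oplus L')$ is semisimple. The projectors onto $L$ and $L'$ are primitive idempotents of this algebra, so every non-zero map $L\to L'$ is invertible.

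Lemma \ref{simple} now gives the t-structure. The functors $\rho_\ell$ send its simple objects to perverse sheaves, so they are t-exact.
\end{proof}

\section{The Passage to Integral Coefficients}

\subsection{Torsion in Perverse Direct Images}

We call a perverse sheaf with coefficients in $\Z_\ell$ \emph{torsion-free} if multiplication by $\ell$ is a monomorphism on it.

\begin{proposition}\label{torsion-free} Let $f\colon X\to S$ be a proper morphism of varieties, with $X$ smooth over $k$. For almost all $\ell$, all the $\pH^i(f_*\Z_\ell)$ are torsion-free.
\end{proposition}
\begin{proof} We use two known results.
\begin{itemize}
\item By Gabber's theorem \cite{Gab}, the $\Z_\ell$-cohomology of a smooth projective variety over an algebraically closed field is torsion-free for almost all $\ell$.
\item If $u\colon V'\to V$ is an alteration of smooth varieties, the trace map shows that $\Z_\ell$ is a retract of $u_*\Z_\ell$ for almost all $\ell$.
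\end{itemize}

\textbf{Step 1: reduction to the projective case.} The statement is Zariski-local on $S$, and closed immersions are t-exact and conservative. We may thus assume that $S=\mathbb A^n$. Compactify $X$ over $\PP^n$ and take a smooth projective alteration of the compactification \cite{dJ}. By the second result above, we may assume that $S=\PP^n$ and that $X$ is projective. We may also extend scalars to $\bar k$.

\textbf{Step 2: test functors.} Fix $m\geqslant2$ prime to $p$, and assume that $\ell\nmid m$. Let $0\leqslant e\leqslant n$ and put $r=n-e$. Consider the Fermat variety
$$Y=\{x_{r+1}^m=x_0^m+\dots+x_r^m\}\subset\PP^{r+1}$$
and its projection $\pi\colon Y\to\PP^r$. Let $j\colon U\to\PP^r$ be the affine open subset where $x_0^m+\dots+x_r^m\neq0$.

We have $\pi_*\Z_\ell=\Z_\ell\oplus j_!\mathcal L$, where $\mathcal L$ is a local system, free of rank $m-1$. The boundary of $U$ is smooth, and its inertia acts on $\mathcal L/\ell$ through $\mu_m$ without invariants. Hence $j_!\mathcal L=j_*\mathcal L$, where $j_*$ is derived.

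Let $G=\mathrm{GL}_{n+1}$, with generic point $\eta$ and geometric generic point $\bar\eta$. Embed $\PP^r$ linearly in $\PP^n$ and let $a\colon G\times\PP^r\to\PP^n$ be the action map. The morphism
$$(a,\mathrm{pr}_2)\colon G\times\PP^r\to\PP^n\times\PP^r$$
is smooth. Let $g\colon\PP^r_{\bar\eta}\to\PP^n$ be the restriction of $a$, and define
$$\Phi_e(K)=R\Gamma(\PP^r_{\bar\eta},\,g^*K\otimes j_!\mathcal L)[-e].$$

\textbf{Step 3: $\Phi_e$ is t-exact.} The morphism $a$ is smooth of relative dimension $\dim G-e$. Restriction to the fiber at $\bar\eta$, shifted by $[-\dim G]$, is perverse t-exact. Hence $g^*[-e]$ is perverse t-exact.

By the Künneth formula, $K\boxtimes j_!\mathcal L=(1\times j)_*(K\boxtimes\mathcal L)$. Pulling back along $(a,\mathrm{pr}_2)$ and passing to the generic fiber, we get
$$\Phi_e(K)=R\Gamma_c(U_{\bar\eta},g^*K[-e]\otimes\mathcal L)=R\Gamma(U_{\bar\eta},g^*K[-e]\otimes\mathcal L).$$
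By Artin vanishing \cite[4.1.1, 4.1.2]{BBD}, the first expression is left t-exact and the second is right t-exact.

Artin vanishing applies with coefficients in $\Z_\ell$ because both conditions can be checked with field coefficients. Indeed, $K\leqslant0$ if and only if $K/\ell\leqslant0$, and $K\geqslant0$ if and only if $K/\ell\geqslant-1$ and $K[1/\ell]\geqslant0$.

\textbf{Step 4: $\Phi_e(T)\neq0$ if the support $Z$ of $T$ has dimension $e$.} Every linear subspace of codimension $e$ meets $Z$, and $a^{-1}(Z)$ has dimension $\dim G$. So $g^{-1}(Z)$ is finite and non-empty.

The preimage under $a$ of a subset of dimension less than $e$ has dimension less than $\dim G$. So does $a^{-1}(Z)\cap(G\times(\PP^r\smallsetminus U))$, by smoothness of $(a,\mathrm{pr}_2)$. Thus the points of $g^{-1}(Z)$ lie in $U$ and map to generic points of $Z$. The complex $g^*T\otimes j_!\mathcal L$ is therefore non-zero with finite support.

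\textbf{Step 5: $\Phi_e(f_*\Z_\ell)$ has torsion-free cohomology for almost all $\ell$.} Put $V=X\times_{\PP^n}(G\times Y)$. It is smooth, because $G\times Y\to\PP^n$ is smooth, and it is projective over $G$. By proper base change, $\Phi_e(f_*\Z_\ell)[e]$ is a retract of $R\Gamma(V_{\bar\eta},\Z_\ell)$.

The scheme $V_{\bar\eta}$ need not be smooth. By \cite{dJ}, there is an alteration $V'\to V_\eta$ whose components are smooth and projective over finite extensions of $\eta$. Over a dense open subset of $G$, it spreads out to an alteration of smooth varieties. Hence $R\Gamma(V_{\bar\eta},\Z_\ell)$ is a retract of $R\Gamma(V'\times_\eta\bar\eta,\Z_\ell)$ for almost all $\ell$. The reduction of $V'\times_\eta\bar\eta$ is smooth and projective, so Gabber's theorem applies.

\textbf{Conclusion.} Take $\ell$ such that Step 5 holds for all $e$. Let $T$ be the kernel of $\ell$ on $\pH^i(f_*\Z_\ell)$. By Step 3, $\Phi_e(T)$ is a submodule of $H^i\Phi_e(f_*\Z_\ell)$ killed by $\ell$, so it vanishes. This holds for all $e$, and Step 4 gives $T=0$.
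\end{proof}

\subsection{Lifting a t-structure}

In the next proposition, the $\ell$-adic categories carry either all their ordinary t-structures or all their perverse t-structures.

\begin{proposition}\label{lifting} Let $\D$ be a thick subcategory of $\DM(S,\Q)$ with a bounded t-structure for which every $\rho_\ell$ is t-exact and conservative. Let $\D_\Z$ be its preimage in $\DM(S,\Z)$. Assume the following.
\begin{enumerate}
\item[(U)] If $M\in\D_\Z$ and $M_\Q\leqslant0$ (resp. $M_\Q\geqslant0$), then $\rho_\ell M\leqslant0$ (resp. $\rho_\ell M\geqslant0$) for almost all $\ell$.
\end{enumerate}
Then the family $(\rho_\ell)$ is conservative on $\D_\Z$, and $\D_\Z$ has a unique t-structure for which all the $\rho_\ell$ are t-exact. It is bounded, and rationalization is t-exact.
\end{proposition}
\begin{proof} If all the $\rho_\ell M$ vanish, then $M_\Q=0$. Thus $M$ is killed by a positive integer, and it vanishes by \ref{facts}(b). This proves conservativity. It also forces the definition of the t-structure: $M\leqslant0$ (resp. $M\geqslant0$) if $\rho_\ell M\leqslant0$ (resp. $\rho_\ell M\geqslant0$) for \emph{all} $\ell$. Each condition implies the same condition on $M_\Q$.

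\textbf{Orthogonality.} Let $M\leqslant0$ and $N\geqslant1$. The group $\Hom(M,N)$ is torsion, since $\Hom(M_\Q,N_\Q)=0$. Its $\ell$-torsion is a quotient of
$$\Hom(M,(N/\ell)[-1])=\Hom(\rho_\ell M,(\rho_\ell N/\ell)[-1]).$$
The complex $(\rho_\ell N/\ell)[-1]$ is the fiber of an endomorphism of $\rho_\ell N$, so it is $\geqslant1$ and this group vanishes. Since $p$ is invertible, we get $\Hom(M,N)=0$.

\textbf{Truncations.} Let $M\in\D_\Z$. By Lemma \ref{lattice}, there is a motive $A_0$ with $(A_0)_\Q=\tau_{\leqslant0}M_\Q$. A non-zero multiple of the canonical map lifts to a map $A_0\to M$. Let $B_0$ be its cofiber. By (U), there is a finite set of primes $\Sigma$ outside which $\rho_\ell A_0\leqslant0$ and $\rho_\ell B_0\geqslant1$. We correct the triangle at the primes of $\Sigma$.

For $\ell\in\Sigma$, the complex $T_\ell=\tau_{\geqslant1}\rho_\ell A_0$ is torsion. By \ref{facts}(b), we may view it as a motive, and the truncation map comes from a map $A_0\to T_\ell$. Let $A_1$ be the fiber of $A_0\to\bigoplus_{\ell\in\Sigma}T_\ell$. Then $A_1\leqslant0$.

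Let $B_1$ be the cofiber of $A_1\to M$. It agrees with $B_0$ rationally and at the primes outside $\Sigma$. For $\ell\in\Sigma$, the complex $T'_\ell=\tau_{\leqslant0}\rho_\ell B_1$ is thus torsion, and we get a map $T'_\ell\to B_1$ in the same way. Let $B$ be the cofiber of $\bigoplus_{\ell\in\Sigma}T'_\ell\to B_1$. Then $B\geqslant1$.

The fiber of $M\to B$ is an extension of $\bigoplus T'_\ell$ by $A_1$, so it is $\leqslant0$. This is the required triangle.

\textbf{Boundedness.} Condition (U) bounds $\rho_\ell M$ uniformly for almost all $\ell$, and each of the remaining realizations is bounded.
\end{proof}

\subsection{The Perverse Motivic t-structure with Integral Coefficients}

\begin{theorem}\label{perverse Z} Let $\X$ be an admissible family over a variety $S$.
\begin{enumerate}
\item The category $\DM^\X(S,\Z)$ has a unique t-structure for which all the $\rho_\ell$ are perverse t-exact. It is bounded, and the family $(\rho_\ell)$ is conservative.
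\item For $M,N$ in the heart, the map
$$\Hom(M,N[i])\otimes\Z_\ell\to\Hom(\rho_\ell M,\rho_\ell N[i])$$
is bijective for $i=0$ and injective for $i=1$.
\end{enumerate}
\end{theorem}
\begin{proof} For (1), we check condition (U) for the t-structure of Theorem \ref{perverse Q}.

The property ``$\rho_\ell M\leqslant0$ for almost all $\ell$'' depends only on $M_\Q$. By Lemma \ref{lattice}, it is a property of rational motives. As such it is stable under extensions, because a non-zero multiple of any map $B_\Q\to A_\Q[1]$ lifts to a map $B\to A[1]$. The same holds for the property with $\geqslant0$. It is thus enough to show that $\rho_\ell M$ is perverse for almost all $\ell$ when $M_\Q$ is simple.

In that case $M_\Q$ is a retract of some $h_S(X)(n)[m]$. For almost all $\ell$, the complex $\rho_\ell M$ is then a retract of $f_*\Z_\ell(n)[m]$, where $f\colon X\to S$. By Proposition \ref{torsion-free}, its perverse cohomology sheaves are torsion-free for almost all $\ell$. Those in non-zero degree vanish rationally, so they vanish. Proposition \ref{lifting} now gives (1).

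For (2), let $C$ be the cofiber of $\Map(M,N)\otimes\Z_\ell\to\Map(\rho_\ell M,\rho_\ell N)$. By \ref{facts}(b) we have $C/\ell=0$, so $C$ can be computed with rational coefficients. Put $H^i=\Hom(\bar\rho_\ell M_\Q,\bar\rho_\ell N_\Q[i])$. By \cite[5.1.2]{BBD}, there are exact sequences
$$0\to(H^{i-1})_F\to\Hom(\rho_\ell M_\Q,\rho_\ell N_\Q[i])\to(H^i)^F\to0.$$
Proposition \ref{Hom} then gives $H^i(C)\simeq(H^{i-1})_F$. This vanishes for $i\leqslant0$, because both realizations are perverse. Assertion (2) follows.
\end{proof}

\section{Special Motives}

\subsection{Special Varieties}

Let $(C_i)_{i\in I}$ be a finite family of smooth projective curves over $k$, not necessarily geometrically connected, and put $P=\prod_{i\in I}C_i$.

A \emph{box} in $P_{\bar k}$ is a subset $\prod_aW_a$, where $a$ runs through the blocks of a partition of $I$, and $W_a\subset\prod_{i\in a}C_{i,\bar k}$ is closed and irreducible of dimension at most $1$. By splitting off the constant coordinates, every box can be put uniquely in \emph{normal form}. This means that each $W_a$ is either a point with $|a|=1$, or a curve on which no coordinate is constant.

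A \emph{coordinate map} is a map $P\to\prod_{j\in J}C_{\alpha(j)}$ of the form $(x_i)\mapsto(x_{\alpha(j)})$, for some $\alpha\colon J\to I$.

\begin{definition}\label{def special} A closed subset of $P$ is \emph{special} if it becomes a finite union of boxes over $\bar k$. A \emph{special variety} is a reduced subscheme of some $P$ which is the difference of two special closed subsets. A \emph{special morphism} is a morphism between special varieties which is induced by a coordinate map.
\end{definition}

The graph of any morphism of smooth curves is special. So is the complement of the diagonals in $C^n$, for any smooth curve $C$.

\begin{lemma}\label{geometry}
\begin{enumerate}
\item Special closed subsets are stable under finite unions, intersections, products, irreducible components, and images and preimages under coordinate maps.
\item Reduced fiber products of special morphisms are special. Every special morphism is a special open immersion followed by a special proper morphism.
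\item Let $X$ be an irreducible special variety. Its normalization $\tilde X\to X$ is isomorphic to a special morphism, and it is an isomorphism over a dense special open subset. The variety $\tilde X$ is open in a product of curves.
\end{enumerate}
\end{lemma}
\begin{proof} In (1), unions, products, components and images are clear. Consider two boxes in normal form. Let $c$ run through the blocks of the finest partition which is coarser than both of their partitions. Their intersection is a product of closed subsets $Z_c\subset\prod_{i\in c}C_{i,\bar k}$. On $Z_c$, any coordinate determines the others up to finitely many choices, so $\dim Z_c\leqslant1$. This settles intersections. A preimage is computed by intersecting with the graph and projecting.

Assertion (2) follows from (1). If $X\to S$ is induced by $\phi$, take $\bar X\cap\phi^{-1}(S)$ as a compactification.

For (3), we may assume that $X$ is closed in $P$ and of positive dimension. One of its geometric components is a box $\prod W_a$ in normal form. Let $k'$ be its field of definition. By uniqueness of the normal form, each $W_a$ is defined over $k'$. Thus $\tilde X$ is the product over $k'$ of the normalizations $\tilde W_a$ of those $W_a$ which are curves.

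The map $\tilde X\to P\times\prod_a\tilde W_a$, with products now taken over $k$, is a closed immersion with special image. The normalization is an isomorphism away from the pairwise intersections of the geometric components and from the conjugates of the loci $\{x_a\in W_a^{\mathrm{sing}}\}$. These form a special subset.
\end{proof}

\subsection{The Six Functors}

\begin{definition} Let $S$ be a special variety. We let $\DM^\spe(S,\Q)$ be the thick subcategory generated by the $M_S^\BM(X)(n)$, for $X\to S$ special and $n\in\Z$. We let $\DM^\spe(S,\Z)$ be its preimage in $\DM(S,\Z)$.

We let $\X_S$ be the family of special proper morphisms $X\to S$ with $X$ connected and smooth over $k$.
\end{definition}

\begin{proposition}\label{six functors} Let $R=\Z$ or $\Q$.
\begin{enumerate}
\item The family $\X_S$ is admissible, and $\DM^\spe(S,R)=\DM^{\X_S}(S,R)$.
\item The categories $\DM^\spe(-,R)$ are stable under $\otimes$, $\underline{\Hom}$ and duality. They are stable under $f^*,f_*,f_!,f^!$ for every special morphism $f$.
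\end{enumerate}
\end{proposition}
\begin{proof} We may take $R=\Q$. We show by induction on $\dim X$ that $M_S^\BM(X)$ lies in the thick subcategory generated by the motives of $\X_S$.

By localization and the induction hypothesis, we may remove or add a nowhere dense special closed subset. By Lemma \ref{geometry}, we may therefore assume first that $X$ is irreducible, then that it is proper over $S$, and finally that it is normal. It then belongs to $\X_S$.

For $S=\Spec k$, the members of $\X_S$ are products of curves. Hence $M^\BM(X)$ is of abelian type for every special variety $X$. Since reduced fiber products are special, this proves (1).

Stability under $f_!$ is clear. Stability under $f^*$ and $\otimes$ follows from base change and the Künneth formula. For $X\in\X_S$ of dimension $d$, the Verdier dual of $h_S(X)$ is $h_S(X)(d)[2d]$. So (1) gives stability under duality, and the three remaining functors follow.
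\end{proof}

\begin{lemma}\label{generic} Let $M\in\DM^\spe(S,\Q)$. There is a dense smooth special open subset of $S$ on which $M$ is dualizable.
\end{lemma}
\begin{proof} We may assume that $M=h_S(X)$ with $X\in\X_S$. Dualizability can be checked after a finite extension of $k$, and the union of the conjugates of a special subset is special. We may thus assume that $\bar X$ is a box $\prod W_a$ defined over $k$. By Lemma \ref{geometry}(3), we may also assume that $S$ is smooth and connected.

Let $\phi$ be the coordinate map inducing $X\to S$. By properness, $X=\bar X\cap\phi^{-1}(S)$. On $\bar X$, the map $\phi$ is a product of surjections $W_a\to V_a$ onto the factors of the box $\phi(\bar X)$. If $\phi(\bar X)\neq\bar S$, we remove it from $S$, and $M$ becomes zero.

Otherwise $S$ is open in $\prod V_a$, and $M$ is the restriction of the external product of the $h_{V_a}(W_a)$. If $V_a$ is a point, this motive is dualizable. If $V_a$ is a curve, then away from finitely many points, $W_a\to V_a$ is a universal homeomorphism followed by a finite étale map. The motive $h_{V_a}(W_a)$ is dualizable there. The locus we have to remove is special.
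\end{proof}

\subsection{The Ordinary Motivic t-structure}

\begin{proposition}\label{ordinary Q} The category $\DM^\spe(S,\Q)$ has a bounded t-structure for which every $\rho_\ell$ is t-exact with respect to the ordinary t-structure.
\end{proposition}
\begin{proof} Declare that $M\leqslant0$ (resp. $M\geqslant0$) if all its realizations are so for the ordinary t-structure. Orthogonality follows from Proposition \ref{Hom}. We construct the truncation triangle of $M$ by induction on $\dim S$, following \cite[1.4.10]{BBD}.

Let $j\colon U\to S$ be given by Lemma \ref{generic}, with complement $i\colon Z\to S$. The complexes $\rho_\ell j^*M$ have lisse cohomology sheaves. On a component of $U$ of dimension $d$, the truncations $\tau_{\leqslant0}$ and ${}^p\tau_{\leqslant d}$ therefore agree on them. Theorem \ref{perverse Q} thus gives a triangle $A_U\to j^*M\to B_U$ with $A_U\leqslant0$ and $B_U\geqslant1$.

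Let $N$ be the fiber of $M\to j_*B_U$. By induction, there is a truncation triangle $A_Z\to i^*N\to B_Z$. Let $A$ be the fiber of $N\to i_*B_Z$. All these motives are special by Proposition \ref{six functors}.

We have $j^*A=A_U$ and $i^*A=A_Z$, so $A\leqslant0$. The cofiber of $A\to M$ is an extension of $j_*B_U$ by $i_*B_Z$, so it is $\geqslant1$. The t-structure is bounded because a single $\rho_\ell$ is t-exact and conservative.
\end{proof}

\begin{lemma}\label{stalks} Let $M\in\DM^\spe(S,\Z)$. For almost all $\ell$, all the stalks of the ordinary cohomology sheaves of $\rho_\ell M$ are torsion-free.
\end{lemma}
\begin{proof} By Lemma \ref{generic} and induction on the dimension, we may assume that $S$ is smooth and connected and that $M_\Q$ is dualizable. The cofiber of
$$\underline{\Hom}(M,\un)\otimes M\to\underline{\Hom}(M,M)$$
then vanishes rationally, so it is killed by a positive integer. For almost all $\ell$, the complex $\rho_\ell M$ is thus dualizable, and its cohomology sheaves are lisse. It is therefore enough to consider the stalk at one closed point $x$.

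The point $x$ is a special variety, and the direct image $N$ of $M|_x$ to $\Spec k$ is special. The stalk is a direct summand of $H^*_\ell(N)$. By Proposition \ref{base}(1), for almost all $\ell$ the complex $\rho_\ell N$ is a retract of a finite sum of complexes $\rho_\ell h(Y)(n)[m]$, where the $Y$ are products of curves. These have torsion-free cohomology by the Künneth formula.
\end{proof}

\begin{theorem}\label{special Z} Let $S$ be a special variety.
\begin{enumerate}
\item The category $\DM^\spe(S,\Z)$ has a unique t-structure for which all the $\rho_\ell$ are t-exact with respect to the ordinary (resp. perverse) t-structures. Both t-structures are bounded, and the family $(\rho_\ell)$ is conservative.
\item Let $f$ be a special morphism. The functor $f^*$ is t-exact for the ordinary t-structures. If $f$ is affine, then $f_*$ is right t-exact and $f_!$ is left t-exact for the perverse t-structures.
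\item Let $M\in\DM^\spe(S,\Z)$. The groups $H^i(S_{\bar k},\rho_\ell M)$ and $H^i_c(S_{\bar k},\rho_\ell M)$ have ranks independent of $\ell$, and they are torsion-free for almost all $\ell$.
\end{enumerate}
\end{theorem}
\begin{proof} The perverse case of (1) is Theorem \ref{perverse Z} for the family $\X_S$. In the ordinary case, Lemma \ref{stalks} shows that for almost all $\ell$, a cohomology sheaf of $\rho_\ell M$ vanishes as soon as it vanishes rationally. Hence the t-structure of Proposition \ref{ordinary Q} satisfies (U), and Proposition \ref{lifting} applies.

Both t-structures are detected by the realizations, which commute with the six functors. Assertion (2) thus follows from its $\ell$-adic counterpart.

For (3), let $\pi\colon S\to\Spec k$ be the structure map. The motives $\pi_*M$ and $\pi_!M$ are special by Proposition \ref{six functors}. Apply Proposition \ref{base}(3) and Lemma \ref{stalks} to them.
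\end{proof}

\begin{thebibliography}{AGH19}
\bibitem[AGH19]{AGH} B. Antieau, D. Gepner and J. Heller, \emph{K-theoretic obstructions to bounded t-structures}, Invent. Math. 216 (2019).
\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Astérisque 100 (1982).
\bibitem[Bon15]{Bon} M. Bondarko, \emph{Mixed motivic sheaves (and weights for them) exist if `ordinary' mixed motives do}, Compos. Math. 151 (2015).
\bibitem[CD16]{CD} D.-C. Cisinski and F. Déglise, \emph{Étale motives}, Compos. Math. 152 (2016).
\bibitem[CH00]{CH} A. Corti and M. Hanamura, \emph{Motivic decomposition and intersection Chow groups I}, Duke Math. J. 103 (2000).
\bibitem[Del80]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IHÉS 52 (1980).
\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IHÉS 83 (1996).
\bibitem[ES22]{ES} J. N. Eberhardt and C. Stroppel, \emph{Motivic Springer theory}, Indag. Math. 33 (2022).
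\bibitem[Gab83]{Gab} O. Gabber, \emph{Sur la torsion dans la cohomologie $\ell$-adique d'une variété}, C. R. Acad. Sci. Paris 297 (1983).
\bibitem[Jan92]{Jan} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992).
\bibitem[Kah03]{Kah} B. Kahn, \emph{Équivalences rationnelle et numérique sur certaines variétés de type abélien sur un corps fini}, Ann. Sci. École Norm. Sup. 36 (2003).
\bibitem[LC07]{LC} J. Le and X.-W. Chen, \emph{Karoubianness of a triangulated category}, J. Algebra 310 (2007).
\bibitem[Lev93]{Lev} M. Levine, \emph{Tate motives and the vanishing conjectures for algebraic K-theory}, in Algebraic K-theory and algebraic topology, Kluwer, 1993.
\bibitem[Mil99]{Mil1} J. S. Milne, \emph{Lefschetz motives and the Tate conjecture}, Compos. Math. 117 (1999).
\bibitem[Mil26]{Mil2} J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.
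\bibitem[MR04]{MR} J. S. Milne and N. Ramachandran, \emph{Integral motives and special values of zeta functions}, J. Amer. Math. Soc. 17 (2004).
\bibitem[OAI26]{OAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, github.com/openai/math.
\bibitem[PL19]{PL} S. Pepin Lehalleur, \emph{Triangulated categories of relative 1-motives}, Adv. Math. 347 (2019).
\bibitem[Rui22]{Rui1} R. Ruimy, \emph{Integral Artin motives I: Smooth objects and the ordinary t-structure}, arXiv:2211.02505.
\bibitem[Rui25]{Rui2} R. Ruimy, \emph{Deligne 1-motives with torsion and étale motives}, arXiv:2506.10637.
\bibitem[SW18]{SW} W. Soergel and M. Wendt, \emph{Perverse motives and graded derived category $\mathcal O$}, J. Inst. Math. Jussieu 17 (2018).
\bibitem[Tat94]{Tat} J. Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in Motives, Proc. Sympos. Pure Math. 55, Part 1, 1994.
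\bibitem[Tho97]{Tho} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. 105 (1997).
\end{thebibliography}

\end{document}
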